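\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Rational bitangents to quartic surfaces: a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quartic surfaces, bitangents, rational points}
\subjclass[2020]{14G05, 14J28, 14J29}

\begin{document}

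\begin{abstract}
Corvaja and Zucconi proved that a smooth quartic surface without lines has
finitely many bitangents over any number field of definition. We give a short
proof, which keeps the theorems of Chevalley--Weil and Faltings and needs no
result on the quartic double solid. Differentiating the equation of a bitangent
produces a vector-valued $1$-form on a double cover of the surface of
bitangents. Each non-zero value of this form is taken at only finitely many
points. This one fact gives both the finiteness theorem and the absence of
curves of geometric genus at most one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The result}

Let $X=(F=0)\subset\mP^3$ be a smooth quartic surface containing no line, over
an algebraic closure of the ground field. A line is a \emph{bitangent} if it
cuts on $X$ a divisor $2p+2p'$, possibly with $p=p'$. The bitangents form a
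surface $S$ in the Grassmannian. The purpose of this note is to simplify the
proof of the main theorem of Corvaja and Zucconi \cite[Theorem~B]{CZ}.

\begin{bigthm}\label{Th:A}
If $X$ is a smooth quartic surface without lines, defined over a number field
$\kappa$, then the set of $\kappa$-rational bitangents to $X$ is finite.
\end{bigthm}

The same argument gives its geometric counterpart \cite[Theorem~C]{CZ}.

\begin{bigthm}\label{Th:B}
If $X$ is a smooth complex quartic surface without lines, then every
irreducible curve on $S$ has geometric genus at least $2$.
\end{bigthm}

The remaining result of \cite{CZ}, on quadratic points of $X$, is elementary
and independent of these two, and is not discussed here.

The proof in \cite{CZ} applies Faltings' theorem to an \'etale double cover
$S_X$ of $S$, the surface of lines of the double solid $Q$ branched along $X$.
Its geometric part rests on Welters' monograph \cite{W}. It uses the
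irregularities of $S_X$ and $S$, the immersivity of the Albanese map of $S_X$
(obtained through the intermediate Jacobian of $Q$), and the isomorphism
$\mathrm{Alb}(S_X)\simeq\mathrm{Pic}^0(S_X)$ given by incidence divisors.
Elliptic curves are then excluded by a study of equivariant fibrations. None of
this is needed below.

Our proof goes as follows. A point of $S_X$ is a two-dimensional subspace
$U\subset V=\mC^4$ with a quadratic form $q$ such that $F|_U=q^2$.
Differentiating this equation identifies the tangent space of $S_X$ with
\[
q^\perp\subset\Sym^2U\subset\Sym^2V .
\]
Thus $S_X$ carries a $1$-form $\omega$ with values in $\Sym^2V$. A non-zero
element of $q^\perp$ is a product of two vectors of $U$, so it determines either
the bitangent or one of its contact points. It follows that $\omega$ takes each
non-zero value at only finitely many points. But $\omega$ would take a constant
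non-zero value along an elliptic curve, or over any translate of a non-zero
Abelian subvariety lying in the Albanese image. So there are none, and
Faltings' theorem gives finiteness in one step.

Several ingredients have antecedents. The description of the tangent space is
known: it is the dual of the tangent bundle sequence of Tikhomirov
\cite[Theorem~4]{T} and Welters \cite[Proposition~3.15]{W}, recalled in
\cite{CZ2}, and quadrics already appear as $1$-forms in \cite[(2.14)]{W}. We
prove it from scratch, using only the cohomology of $\mP^1$. Our first step is
an intrinsic form of the computation by which \cite{CZ2} shows that $S$ is
smooth. Roulleau \cite{Rou} used a tangent bundle theorem in a similar way to
locate the elliptic curves on the Fano surface of a cubic threefold. The last
step is an instance of Moriwaki's observation \cite{Mor} that Faltings' theorem
applies to varieties with ample and globally generated cotangent bundle; we
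include the argument. The new point is Lemma~\ref{finite}, which connects these
ideas and makes the global geometry of $Q$ unnecessary.

We close this introduction by observing, with a classical construction, that
some arithmetic input at least as deep as Mordell's conjecture for plane
quartics is unavoidable. The example is not used later.

\begin{example}
Let $g(x,y,z)=0$ be a smooth plane quartic over $\kappa$. For a general
quadratic form $h(x,y,z)$ over $\kappa$, consider
\[
X\colon\ (w^2-h)^2=g .
\]
This surface is smooth, because the curves $g=0$ and $h^2=g$ are. A line on $X$
would project from $o=(0:0:0:1)$ onto one of the $28$ lines $m$ on which $g$ is
a square $r^2$, and $h|_m\pm r$ would be a square; this fails for general $h$.
Joining $o$ to any point of $g=0$ gives a bitangent to $X$. Hence
Theorem~\ref{Th:A} implies that $g=0$ has finitely many $\kappa$-points.
\end{example}

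\section{The surface of bitangents and its double cover}

We work over $\mC$. Put $V=\mC^4$ and fix an isomorphism $\det V\simeq\mC$.
Projective spaces and bundles parametrize one-dimensional subspaces. Let $\mG$
be the Grassmannian of two-dimensional subspaces $U\subset V$, with tautological
bundle $\sU$. From now on $X=(F=0)\subset\mP(V)$ is a smooth quartic without
lines.

\subsection{The surface of bitangents}

Since $F|_U$ is never zero, $F$ defines a section of
$\mP(\Sym^4\sU^\vee)\to\mG$. The squaring map
\[
\mP(\Sym^2\sU^\vee)\To\mP(\Sym^4\sU^\vee)
\]
is a closed embedding: on each fibre it is injective, and so is its
differential $\dot q \bmod q\mapsto 2q\dot q\bmod q^2$. Pulling back its image
by the section $F$, we obtain the closed subscheme $S\subset\mG$ of bitangents.

\subsection{The double cover}

\begin{defn}
In the total space of $\Sym^2\sU^\vee$ we consider the closed subscheme
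\[
S_X:=\{(U,q)\mid F|_U=q^2\},
\]
and we denote by $f\colon S_X\to S$ the map forgetting $q$.
\end{defn}

If $F$ has coefficients in $\kappa\subset\mC$, then $S$, $S_X$ and $f$ are
defined over $\kappa$.

\begin{lem}\label{cover}
The map $f$ is finite \'etale of degree $2$. The scheme $S_X$ is projective,
and each of its irreducible components has dimension at least $2$.
\end{lem}

\begin{proof}
Locally on $S$ we have $F|_{\sU}=c\,q_0^2$, where $c$ is an invertible function
and $q_0$ is a nowhere vanishing section of $\Sym^2\sU^\vee$. As the squaring
map is an embedding, $S_X$ is given there by $q=\tau q_0$ with $\tau^2=c$. So
$f$ is an \'etale double cover, and $S_X$ is projective. Finally, $S_X$ is
locally defined by five equations in a smooth variety of dimension seven.
\end{proof}

\section{A vector-valued differential form}

\subsection{The tangent space}

For a point $s=(U,q)$ of $S_X$ we put
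\[
q^\perp:=\{\lambda\in\Sym^2U\mid\langle q,\lambda\rangle=0\}\subset\Sym^2V,
\]
where the pairing is the one for which $\langle q,v^2\rangle=q(v)$.

\begin{prop}\label{form}
The scheme $S_X$ is smooth of pure dimension $2$. It carries a holomorphic
$1$-form $\omega$ with values in $\Sym^2V$ which, at every point $s=(U,q)$,
maps $T_sS_X$ isomorphically onto $q^\perp$.
\end{prop}

\begin{proof}
Put $l=\mP(U)$ and $N=V/U$. Let $Z=(q=0)\subset l$ be the scheme of contact
points. It has length two and may be non-reduced.

\smallskip
\emph{Step 1: differentiating the equation.}
By Lemma~\ref{cover}, $T_sS_X$ is a subspace of
\[
T_U\mG=\Hom(U,N)=H^0\bigl(N\otimes\sO_l(1)\bigr)
=H^0\bigl(N\otimes\sO_Z(1)\bigr);
\]
the last equality holds because $\sO_l(-1)$ has no cohomology.

The partial derivatives of $F$ define a map $V\otimes\sO_Z(1)\to\sO_Z(4)$,
which is surjective because $X$ is smooth. It vanishes on $U\otimes\sO_Z(1)$,
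since $(\partial_vF)|_U=2q\,\partial_vq$ for $v\in U$. It therefore induces a
surjection
\[
\delta\colon N\otimes\sO_Z(1)\To\sO_Z(4).
\]
The kernel of $\delta$ is a line bundle on $Z$, and taking determinants gives a
canonical isomorphism $\ker\delta\simeq\det N\otimes\sO_Z(-2)$.

Let $\varphi\in\Hom(U,N)$ be tangent to $S_X$, and lift it to
$\tilde\varphi\colon U\to V$. There is a quadratic form $\dot q$ on $U$ with
$F(u+\varepsilon\tilde\varphi(u))\equiv(q(u)+\varepsilon\dot q(u))^2$ modulo
$\varepsilon^2$, that is,
\[
dF_u(\tilde\varphi(u))=2q(u)\,\dot q(u)\qquad(u\in U).
\]
Hence $\delta(\varphi)=0$, and we obtain an injection
\begin{equation}\label{first}
T_sS_X\hookrightarrow H^0(\ker\delta)=\det N\otimes H^0(\sO_Z(-2)).
\end{equation}
The target has dimension $2$. By the dimension bound of Lemma~\ref{cover},
$S_X$ is smooth of dimension $2$ at $s$, and \eqref{first} is an isomorphism.

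\smallskip
\emph{Step 2: duality on the line.}
The exact sequence
\[
0\To\sO_l(-4)\xrightarrow{\ q\ }\sO_l(-2)\To\sO_Z(-2)\To0
\]
identifies $H^0(\sO_Z(-2))$ with the kernel of
$q\colon H^1(\sO_l(-4))\to H^1(\sO_l(-2))$. By the Euler sequence,
$\sO_l(-2)=\det U\otimes\Omega^1_l$. Serre duality then gives
\[
H^1(\sO_l(-4))=\det U\otimes\Sym^2U,\qquad H^1(\sO_l(-2))=\det U,
\]
and turns multiplication by $q$ into $\langle q,\cdot\rangle$. Thus
$H^0(\sO_Z(-2))=\det U\otimes q^\perp$. Together with \eqref{first}, this
defines
\[
\omega_s\colon T_sS_X\xrightarrow{\ \sim\ }
\det N\otimes\det U\otimes q^\perp=\det V\otimes q^\perp=q^\perp .
\]

\smallskip
\emph{Step 3: varying the point.}
The lines $l$ are the fibres of a $\mP^1$-bundle $\pi\colon P\to S_X$. By the
definition of $S_X$, the forms $q$ make up a global section of $\sO_P(2)$. Its
zero scheme is finite and flat over $S_X$, with fibres $Z$. The sheaves and
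sheaf maps above are thus the restrictions to the fibres of sheaves on $P$,
flat over $S_X$, and of maps between them. Their cohomology groups on the
fibres have constant dimension, so they are the fibres of the vector bundles
$R^i\pi_*$. Steps 1 and 2, read with $R^i\pi_*$ in place of $H^i$ and with
relative duality for $\pi$, therefore give a map of vector bundles
$\omega\colon T_{S_X}\to\Sym^2V\otimes\sO_{S_X}$ whose fibre at $s$ is
$\omega_s$.
\end{proof}

\subsection{The values of the form}

\begin{lem}\label{finite}
Let $\lambda\in\Sym^2V$ be non-zero. Then $\lambda\in\omega(T_sS_X)$ for only
finitely many points $s\in S_X$.
\end{lem}

\begin{proof}
Let $s=(U,q)$ be such a point, so that $\lambda\in q^\perp$. Since $f$ is
finite, it suffices to show that there are finitely many possibilities for the
line $l=\mP(U)$. As $\dim U=2$, we can write $\lambda=vv'$ with $v,v'\in U$. By
unique factorization in $\Sym V$, the pair of points $[v],[v']\in\mP^3$ depends
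only on $\lambda$. If they are distinct, they determine $l$.

Otherwise we may assume $\lambda=v^2$. Then $q(v)=\langle q,\lambda\rangle=0$,
so $l$ is tangent to $X$ at the fixed point $[v]$. The lines tangent to $X$ at
this point form a pencil $L\simeq\mP^1$ in $\mG$. If $L\cap S$ were infinite,
then $L$ would lie in $S$, and it would lift to the \'etale cover $S_X$ because
it is simply connected. Since $\omega$ is injective on tangent spaces, it would
restrict to a non-zero holomorphic $1$-form on $\mP^1$, which is impossible.
\end{proof}

\subsection{Elliptic curves -- Proof of Theorem~\ref{Th:B}}

Suppose that $S$ contains a curve of geometric genus $0$ or $1$. In either case
there is a non-constant map $E_0\to S$ from an elliptic curve. A connected
component of $E_0\times_SS_X$ is \'etale over $E_0$. It is therefore an
elliptic curve $E=\mC/\Lambda$, with a non-constant map
$\gamma\colon E\to S_X$. The holomorphic function $z\mapsto\omega(\gamma'(z))$
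on $E$ is a constant $\lambda\in\Sym^2V$, and $\lambda\neq0$ because $\gamma'$
does not vanish identically. By Lemma~\ref{finite} the set $\gamma(E)$ is
finite, a contradiction.\qed

\begin{rmk}
Lemma~\ref{finite} says that the morphism $\mP(T_{S_X})\to\mP(\Sym^2V)$ induced
by $\omega$ is finite. It pulls $\sO(1)$ back to $\sO(1)$, so
$\Omega^1_{S_X}=f^*\Omega^1_S$ is ample. Hence \emph{the cotangent bundle of
$S$ is ample} for every smooth quartic without lines, which strengthens
Theorem~\ref{Th:B}.
\end{rmk}

\section{Proof of Theorem~\ref{Th:A}}

We use the same two arithmetic theorems as \cite{CZ}.

\smallskip
\noindent\emph{Chevalley--Weil} (see \cite[\S4.2]{Ser}). If $f\colon Y'\to Y$
is a finite \'etale cover of smooth projective varieties over a number field
$\kappa$, there is a finite extension $\kappa'/\kappa$ such that
$Y(\kappa)\subset f(Y'(\kappa'))$.

\smallskip
\noindent\emph{Faltings} \cite[Theorem~1]{Fal}. Let $A$ be an Abelian variety
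over a number field. A closed subvariety of $A$ which contains, over the
algebraic closure, no translate of a non-zero Abelian subvariety has finitely
many rational points.

\smallskip
Embed $\kappa$ in $\mC$. We must show that $S(\kappa)$ is finite.

\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=4pt]
\item By Lemma~\ref{cover} and the Chevalley--Weil theorem, applied to each
component, it suffices to show that $S_X(\kappa')$ is finite for every finite
extension $\kappa'\subset\mC$ of $\kappa$. Enlarging $\kappa'$, we may assume
that every geometric connected component of $S_X$ is defined over $\kappa'$ and
has a $\kappa'$-point. Let $Y$ be such a component. It is a smooth projective
surface, with an Albanese map $\alpha\colon Y\to A$ defined over $\kappa'$.

Over $\mC$, identify all tangent spaces of $A$ with $T_0A$ by translation.
Every holomorphic $1$-form on $Y$ is the pull-back of an invariant form on $A$.
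Hence there is a linear map $\theta\colon T_0A\to\Sym^2V$ with
\[
\omega_s=\theta\circ d\alpha_s\qquad\text{for all }s\in Y(\mC).
\]
In particular $d\alpha_s$ is always injective, so $\alpha$ has finite fibres.

\item Suppose that $\alpha(Y)$ contains a translate $a+B$ of a non-zero Abelian
subvariety, and choose $0\neq\xi\in T_0B$. Let $W\subset Y$ be an irreducible
subvariety mapping onto $a+B$. By generic smoothness, for every $s$ in a dense
open subset of $W$ there is $t_s\in T_sW$ with $d\alpha_s(t_s)=\xi$. Then
$t_s\neq0$, so
\[
\lambda:=\theta(\xi)=\omega_s(t_s)
\]
is non-zero, and it does not depend on $s$. As $\dim W>0$, this contradicts
Lemma~\ref{finite}.
\end{enumerate}

By (2) and Faltings' theorem, $\alpha(Y)$ has finitely many $\kappa'$-points.
Since $\alpha$ has finite fibres, $Y(\kappa')$ is finite.\qed

\end{document}
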